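\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title{On the Dimension of the Space of Twisted Moments\\ of Kloosterman Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chuang and Yu bounded from above the dimension of the $\Q$-vector space spanned by the twisted $k$-th moments of the Kloosterman connection of rank two. We extend their bound to every rank $n$ and every twist in $(0,1)$, and show that it is attained for all but countably many twists. Our main result is an unconditional lower bound. For every $n\ge3$, every rational twist and every $k\ge3$, the dimension is at least a constant times $k^{(n-2)/2}/\sqrt{\log k}$.
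\end{abstract}

\noindent\textbf{Keywords:} Periods, Bessel moments, Kloosterman connection, linear independence.

\noindent\textbf{MSC Classification:} 11J72, 33C10, 34M35.

\section{Introduction}

Fix an integer $n\ge2$ and put $\theta=z\partial_z$ and $\varepsilon=(-1)^n$. We write $\Kl_n$ for the Kloosterman connection of rank $n$ on $\Gm$, normalized to correspond to the operator $\theta^n-\varepsilon z$. Two solutions of this operator are
\[
I(z)=\sum_{j\ge0}\frac{(\varepsilon z)^j}{j!^n},\qquad
K(z)=\frac1{2\pi\ii}\int_{\re s=1}\Gamma(s)^nz^{-s}\,\dd s .
\]
For integers $0\le a<k/2$ and for $0<\sigma<1$, define
\[
M_{n,k}(a,s)=\int_0^\infty I(z)^aK(z)^{k-a}z^s\frac{\dd z}{z},\qquad
V_{n,k}(a,\sigma)=\Span_{\Q(\sigma)}\{M_{n,k}(a,\sigma+j)\mid j\in\Z_{\ge0}\}.
\]
For rational $\sigma$ these moments are periods of the Kummer twist $z^\sigma\Sym^k\Kl_n$. When $n=2$ we have $I(z)=I_0(2\sqrt z)$ and $K(z)=2K_0(2\sqrt z)$, and so
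\[
M_{2,k}(a,j+\tfrac12)=2^{k-a-2j}\int_0^\infty I_0(t)^aK_0(t)^{k-a}t^{2j}\,\dd t .
\]
These are the twisted Bessel moments of Chuang and Yu \cite{CY}. The subject of this paper is the dimension of $V_{n,k}(a,\sigma)$.

\subsection{Earlier results and main results}

\subsubsection*{Upper bounds}
Borwein and Salvy \cite{BS} found the recurrence satisfied by Bessel moments. For odd powers of $t$, Zhou \cite{Zhou} sharpened the resulting dimension bound, and Fres\'an, Sabbah and Yu \cite{FSY2} explained it through de Rham cohomology. For even powers of $t$, Chuang and Yu \cite[Theorem 4]{CY} proved
\begin{equation}\label{eq:CY}
\dim_\Q V_{2,k}(a,\tfrac12)\le\lfloor (k+1)/2\rfloor .
\end{equation}
They also consider regularized moments with $a=k/2$, which we leave aside. Let $\zeta=e^{2\pi\ii/n}$ and
\[
D_{n,k}=\frac1n\,\#\Big\{(m_1,\dots,m_n)\in\Z_{\ge0}^n\ \Big|\ \sum m_i=k,\ \sum m_i\zeta^i\ne0\Big\}.
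\]
Then $D_{2,k}=\lfloor(k+1)/2\rfloor$, and $D_{n,k}\sim k^{n-1}/n!$ as $k\to\infty$.

\begin{theorem}\label{thm:upper}
Let $n\ge2$ and $0\le a<k/2$. For every $\sigma\in(0,1)$,
\[
\dim_{\Q(\sigma)}V_{n,k}(a,\sigma)\le D_{n,k}.
\]
Equality holds for all $\sigma$ outside a countable set.
\end{theorem}

The inequality follows quickly from the description of $\Sym^k\Kl_n$ in \cite{FSY1}, and \eqref{eq:CY} is its case $(n,\sigma)=(2,\frac12)$. The second assertion shows that no smaller bound holds for all twists.

\subsubsection*{Lower bounds}
Theorem \ref{thm:upper} gives no lower bound at any prescribed twist, since that is a question of irrationality. In rank two, \eqref{eq:CY} is an equality for $(k,a)=(3,0)$, by the evaluations in \cite[\S3.3]{BBBG} and Chudnovsky's theorem on $\pi$ and $\Gamma(1/3)$. Diaz \cite{Diaz} has obtained conditional independence results for odd powers of $t$. In higher rank, the Hodge theory has been studied by Qin \cite{Qin}, but we know of no earlier lower bound. The following is our main result.

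\begin{theorem}\label{thm:lower}
Let $n\ge3$ and $\sigma\in\Q\cap(0,1)$. There is a constant $c=c(n,\sigma)>0$ such that, for all $k\ge3$ and all $0\le a<k/2$,
\[
\dim_\Q V_{n,k}(a,\sigma)\ \ge\ c\left(\frac{(k-2a)\,k^{n-3}}{(a+1)\log k}\right)^{1/2}.
\]
\end{theorem}

For fixed $a$ and every large $k$, we thus have
\[
\frac{k^{(n-2)/2}}{\sqrt{\log k}}\ \ll\ \dim_\Q V_{n,k}(a,\sigma)\ \ll\ k^{n-1}.
\]
For $n\ge5$, the dimension tends to infinity with $k$ uniformly in $a<k/2$. Note that $k$ and $a$ are fixed inside the span. All the numbers in question are moments of one function, and they belong to one linear recurrence.

\subsubsection*{The case of rank two}
We do not prove that the bound of Theorem \ref{thm:upper} is attained at rational twists. Moreover, the proof of Theorem \ref{thm:lower} yields no growth for a single space $V_{2,k}(a,\frac12)$. If $a$ is allowed to vary, there is a much easier bound, which comes from the quadratic relations of \cite{CY}.

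\begin{proposition}\label{prop:two}
For every $k\ge1$, one has $\dim_\Q\sum_{0\le a<k/2}V_{2,k}(a,\frac12)\ge\sqrt k-1$.
\end{proposition}

\subsection{Approach}

In section \ref{sec:conn}, we view the moments as values of a linear form $\ell$ on the de Rham cohomology. Writing $k=k_1+k_2$, we obtain a block Hankel form $(f,g)\mapsto\ell(fg)$ on sections of $\Sym^{k_1}\Kl_n$ and $\Sym^{k_2}\Kl_n$. We let these sections have poles of order at most $J$ at $z=0$, where $J\to\infty$. Such poles are admissible because $\sigma\notin\Z$.

In section \ref{sec:dR}, we prove Theorem \ref{thm:upper} and study the arithmetic of Hankel forms. Their size is of order $k^{n-1}J$, while their denominators are only $e^{O(kJ)}$. They have almost full rank, unless they come from a degenerate linear form.

In section \ref{sec:per}, we show that $\ell$ is not degenerate, and that its Hankel form is exponentially small on a subspace of small codimension. In section \ref{sec:dim}, we approximate $\ell$ by an integral linear form and compare these facts. The gain is the ratio of $k^{n-1}$ to $k$, which explains the hypothesis $n\ge3$.

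Growing lower bounds for spaces of periods go back to Ball and Rivoal \cite{BR}. The closest model for Theorem \ref{thm:lower} is Fischler's bound $\sqrt{s/\log s}$ for odd zeta values \cite{Fis}, which also combines a box principle with a zero estimate. Hankel determinants were proposed as a tool for irrationality by Zudilin \cite{Zud}, and were used with great effect by Fauzan \cite{Fau} and by Fischler, Lai, Sprang and Zudilin \cite{FLSZ}. Our rank estimate adapts Shidlovskii's Wronskian argument \cite[Chapter 3]{Shi}.

Throughout, $C,C_1,C_2,\dots$ are positive constants depending only on $n$ and $\sigma$. Constants in $O(\cdot)$ below, and the meaning of ``$J$ large'', may depend on all parameters except $J$.

\section{The Kloosterman connection and its twisted symmetric powers}\label{sec:conn}

\subsection{Solutions}

Multivalued functions are regarded as functions of $\log z$. By the method of Frobenius, every solution $y$ of $\theta^ny=\varepsilon zy$ satisfies, for $0\le i<n$,
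\begin{equation}\label{eq:growth}
\theta^iy=\sum_{l<n}\varphi_{i,l}(z)\log^lz,\qquad \varphi_{i,l}\text{ entire},\quad
\varphi_{i,l}(z)=O\big((1+|z|)^Ce^{n|z|^{1/n}}\big).
\end{equation}
The function $K$ is the $n$-fold multiplicative convolution of $e^{-z}$. Hence
\[
K(z)=\int_{x_i>0,\ x_1\cdots x_n=1}e^{-z^{1/n}(x_1+\dots+x_n)}\,\frac{\dd x_1\cdots\dd x_{n-1}}{x_1\cdots x_{n-1}}
\qquad(|\arg z|<n\pi/2).
\]
As $x_1+\dots+x_n\ge n$, along every ray in this sector we have
\begin{equation}\label{eq:decay}
\theta^iK(z)=O\big(|z|^Ce^{-n\re z^{1/n}}\big)\qquad(0\le i<n,\ z\to\infty).
\end{equation}
The coefficient of $\log^{n-1}z$ in $K$ is a nonzero multiple of $I$. Therefore
\begin{equation}\label{eq:Km}
K_m(z):=K(e^{2\pi\ii m}z)=\sum_{l<n}m^ly_l(z)\qquad(m\in\Z),
\end{equation}
where $y_0,\dots,y_{n-1}$ is a basis of solutions and $y_{n-1}$ is a nonzero multiple of $I$. (In section \ref{sec:per}, $K_m$ always has this meaning.)

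\subsection{Symmetric powers}

Let $S_k$ be the space of homogeneous polynomials of degree $k$ in $v_0,\dots,v_{n-1}$ over $\Q(\sigma)$, and put $\cM_k=S_k[z,z^{-1}]$. Extend $\theta$ to a derivation of the ring $\bigoplus_k\cM_k$ by $\theta v_i=v_{i+1}$ for $i<n-1$ and $\theta v_{n-1}=\varepsilon zv_0$. Then $\cM_k$ is the module of sections of $\Sym^k\Kl_n$, and
\[
\theta=z\partial_z+N+zE,\qquad N=\sum_{i<n-1}v_{i+1}\partial_{v_i},\qquad E=\varepsilon v_0\partial_{v_{n-1}}.
\]
On $S_k$ we have $N^{(n-1)k+1}=0$.

We use two known facts; see \cite[\S2]{FSY1}.
\begin{enumerate}
\item[(a)] The connection $\Sym^k\Kl_n$ is irreducible over $\C(z)$, because the differential Galois group of $\Kl_n$ is $\mathrm{SL}_n$ or $\mathrm{Sp}_n$ \cite[Corollary 4.4.8]{Katz87}. In particular, $\cM_k$ has no $\theta$-stable submodule other than $0$ and $\cM_k$.
\item[(b)] The connection $\Sym^k\Kl_n$ is regular with unipotent monodromy at $0$, and has irregularity $D_{n,k}$ at $\infty$. Indeed, its formal exponential factors there are $\exp(-nz^{1/n}\sum m_i\zeta^i)$ with $\sum m_i=k$.
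\end{enumerate}

\subsection{The period functional}

For a solution $y$, let $f\mapsto f[y]$ be the substitution $v_i\mapsto\theta^iy$. It commutes with $\theta$. Define functions $f^{(i)}$ by $f[K+\lambda I]=\sum_i\lambda^if^{(i)}$. Then
\begin{equation}\label{eq:leibniz}
(fg)^{(a)}=\sum_{i=0}^af^{(i)}g^{(a-i)},\qquad (v_0^k)^{(a)}=\binom ka I^aK^{k-a}.
\end{equation}
Fix $a<k/2$ and let $h\in\cM_k$. By \eqref{eq:growth} and \eqref{eq:decay}, the function $h^{(a)}$ decays like $e^{-n(k-2a)z^{1/n}}$ on the positive axis, up to a power of $z$. At $0$ it is a polynomial in $\log z$ with meromorphic coefficients. So its Mellin transform extends meromorphically to $\C$, with poles only at integers. We put
\[
\ell(h)=\int_0^\infty h^{(a)}(z)\,z^s\,\frac{\dd z}z\,\bigg|_{s=\sigma}.
\]
This is the ordinary integral whenever $h^{(a)}$ has at most logarithmic growth at $0$. Integration by parts shows that $\ell$ factors through
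\[
H_k:=\cM_k/(\theta+\sigma)\cM_k=H^1_{\mathrm{dR}}(\Gm,z^\sigma\Sym^k\Kl_n).
\]

\section{The de Rham cohomology}\label{sec:dR}

\subsection{Dimension and generators}

\begin{lemma}\label{lem:span}
The space $H_k$ has dimension $D_{n,k}$ and is spanned by the classes of $z^jv_0^k$ with $j\ge0$. Consequently $\ell(H_k)=V_{n,k}(a,\sigma)$.
\end{lemma}

\begin{proof}
For $w\in S_k$ and $j\in\Z$ we have
\[
(\theta+\sigma)(z^jw)=z^j(j+\sigma+N)w+z^{j+1}Ew,
\]
and $j+\sigma+N$ is invertible. Hence $\theta+\sigma$ is injective. By the Euler--Poincar\'e formula on $\Gm$, the dimension of its cokernel is the sum of the irregularities at $0$ and $\infty$ \cite[Theorem 2.9.9]{Katz90}. This sum is $D_{n,k}$ by (b). The displayed formula also shows that $z^mS_k[z]$ surjects onto $H_k$ for every $m$.

Let $\cM'$ be the span of the elements $z^j\theta^iv_0^k$ with $i,j\ge0$. By (a) we have $\cM'[z^{-1}]=\cM_k$, so $\cM'$ contains $z^mS_k[z]$ for some $m$. Finally, in $H_k$ we have
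\begin{equation}\label{eq:shift}
[z^j\theta g]=-(j+\sigma)[z^jg],
\end{equation}
so $[z^j\theta^iv_0^k]$ is a multiple of $[z^jv_0^k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The inequality follows from Lemma \ref{lem:span}. Write $D=D_{n,k}$. Let $P_0,\dots,P_{D-1}\in\Q[s]$ be not all zero. We claim that
\[
\sum_{j<D}P_j(s+j)M_{n,k}(a,s+j)
\]
does not vanish identically on $\re s>0$.

Otherwise, by Mellin inversion, $\Lambda=\sum_jz^jP_j(-\theta)$ annihilates $I^aK^{k-a}$. The map $h\mapsto h^{(a)}$ is injective on $\cM_k$ by (a), so $\Lambda v_0^k=0$. For every twist $\sigma$, \eqref{eq:shift} now gives
\[
\sum_{j<D}P_j(\sigma+m+j)\,[z^{m+j}v_0^k]=0\quad\text{in }H_k\qquad(m\in\Z).
\]
Choose $\sigma$ so that no nonzero $P_j$ has a root in $\sigma+\Z$. This recurrence then forces $\dim H_k\le D-1$, contrary to Lemma \ref{lem:span}. The claim follows.

There are countably many tuples $(P_j)$, and each of the resulting holomorphic functions has countably many zeros. If $\sigma$ is none of these zeros, the moments $M_{n,k}(a,\sigma+j)$ with $0\le j<D$ are linearly independent over $\Q(\sigma)$.
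\end{proof}

\subsection{Denominators}

From now on $\sigma$ is rational with denominator $q_0$, and $k\ge3$. Put
\[
k_1=\lfloor k/2\rfloor,\qquad k_2=k-k_1,\qquad R_i=\dim S_{k_i},\qquad R=R_1+R_2 .
\]
Let $A_J=\bigoplus_{j=0}^Jz^{-j}S_{k_1}$ and $B_J=\bigoplus_{j=0}^Jz^{-j}S_{k_2}$. The \emph{standard bases} of these spaces consist of the elements
\[
j!^n\,z^{-j}v^\alpha\qquad(0\le j\le J),
\]
where $v^\alpha$ runs over the monomials of the appropriate degree. We give $A_J\otimes\R$ and $B_J\otimes\R$ the Euclidean norms for which these bases are orthonormal. Write $d_m=\operatorname{lcm}(1,\dots,m)$, with $d_0=1$. Recall that $d_m\le3^m$ and that $\binom mi$ divides $d_m$.

\begin{proposition}\label{prop:den}
Let $J$ be large and put $\Delta=d_{2q_0J}^{\,4n^2k}$. For all standard basis vectors $f\in A_J$ and $g\in B_J$, the class of $\Delta fg$ in $H_k$ is represented by an element of $S_k$ whose coefficients are integers of absolute value at most $e^{C_1kJ}$.
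\end{proposition}

\begin{proof}
We first trivialize the connection at $0$. Let $\rho$ be a variable with $\rho^n=0$. The Frobenius series
\[
y_\rho=z^\rho\sum_{j\ge0}\frac{(\varepsilon z)^j}{j!^n}\prod_{m=1}^j\Big(1+\frac\rho m\Big)^{-n}
\]
solves $\theta^ny=\varepsilon zy$. Write $\theta^iy_\rho=z^\rho\sum_{l<n}Y_{il}(z)\rho^l$ for $0\le i<n$. The matrix $Y$ has entries in $\Q[[z]]$, and $Y(0)$ is the identity. Moreover $\det Y=1$, since the connection matrix has trace zero. For each entry of $Y$, the coefficient of $z^j$ multiplied by $j!^n$ lies in $d_j^{-(n-1)}\Z$. Its absolute value is at most $2^n4^{nj}$, by Cauchy's estimate on $|\rho|=\frac12$.

The elements $\tilde v_l=\sum_i(Y^{-1})_{li}v_i$ correspond to $z^\rho\rho^l$. So $\theta\tilde v_l=\tilde v_{l+1}$, where $\tilde v_n=0$. The substitution $v_l\mapsto\tilde v_l$ therefore defines an automorphism $U$ of $S_k((z))$ with
\[
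\theta\circ U=U\circ(z\partial_z+N).
\]
Write $U^{\pm1}=\sum_jU_j^\pm z^j$ in the monomial basis. As $\det Y=1$, the entries of $U^{\pm1}$ are fixed integral combinations of products of at most $(n-1)k$ entries of $Y$. When $m$ series with coefficients normalized by $j!^n$ are multiplied, the weights that appear are $n$-th powers of multinomial coefficients. They are integers whose sum is at most $m^{nj}$. Hence
\begin{equation}\label{eq:U}
d_j^{\,n^2k}\,j!^n\,U_j^\pm\ \text{ is integral},\qquad j!^n\,U_j^\pm=O(e^{Ckj}).
\end{equation}

Now let $w\in S_k$ be a monomial and let $1\le j\le2J$. The Laurent series
\[
\sum_mh_mz^m=U(z\partial_z+\sigma+N)^{-1}U^{-1}(z^{-j}w)
\]
is mapped to $z^{-j}w$ by $\theta+\sigma$. Its polar part is therefore mapped to $z^{-j}w+Eh_{-1}$. So in $H_k$ we have
\[
[z^{-j}w]=-[Eh_{-1}],\qquad h_{-1}=\sum_{i=1}^jU^+_{i-1}(\sigma-i+N)^{-1}U^-_{j-i}\,w .
\]
The matrices $(\sigma-i+N)^{-1}=\sum_{m\le(n-1)k}(-N)^m(\sigma-i)^{-m-1}$ are $O(1)$, and they become integral after multiplication by $d_{2q_0J}^{\,nk}$. Also $j!/((i-1)!\,(j-i)!)$ is an integer not exceeding $j2^j$. By \eqref{eq:U}, the vector $d_{2q_0J}^{\,3n^2k}\,j!^n\,Eh_{-1}$ is integral and of size $O(e^{CkJ})$. For $j=0$ no reduction is needed.

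Finally, $fg=\binom ji^{-n}j!^nz^{-j}w$ for some monomial $w$ and some $0\le i\le j\le2J$. Since $\binom ji$ divides $d_{2J}$, the proposition follows.
\end{proof}

\subsection{The rank of Hankel forms}

Let $S_k^\vee$ be the dual of $S_k$. Define a connection $\nabla$ on $S_k^\vee$-valued series or functions by
\[
\theta\langle h,\Phi\rangle=\langle(\theta+\sigma)h,\Phi\rangle+\langle h,\nabla\Phi\rangle .
\]
Explicitly, $\nabla=z\partial_z-\sigma-N^t-zE^t$. To a linear form $L:H_k\to\R$ we attach the power series $\Phi_L$ given by
\[
\langle w,\Phi_L\rangle=\sum_{j\ge0}L(z^{-j}w)\,z^j\qquad(w\in S_k).
\]
The relations $L((\theta+\sigma)(z^{-j}w))=0$ for $j\ge0$ say that
\begin{equation}\label{eq:eta}
\nabla\Phi_L=\eta_L,\qquad\text{where }\eta_L\text{ is constant and }\langle w,\eta_L\rangle=L(zEw).
\end{equation}

\begin{definition}
We call $L$ \emph{degenerate} if $\Phi_L$ is a polynomial.
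\end{definition}

The degenerate forms make up a linear subspace of the finite-dimensional space $\operatorname{Hom}(H_k,\R)$.

\begin{proposition}\label{prop:rank}
Let $L:H_k\to\Q$ be a linear form that is not degenerate. For $J>R^2$, the bilinear form $L(fg)$ on $A_J\times B_J$ has rank at least $R_1(J-R^2)$.
\end{proposition}

\begin{proof}
Suppose that $f\in A_p$ is nonzero and that $L(fg)=0$ for all $g\in B_J$. We will show that $J\le p+R^2$. Taking $p=J-R^2-1$ then gives the proposition.

Write $\Phi=\Phi_L$ and $\eta=\eta_L$. For $h\in S_{k_1}((z))$, define $h\ctr\Phi\in S_{k_2}^\vee((z))$ by $\langle g,h\ctr\Phi\rangle=\langle hg,\Phi\rangle$, and define $h\ctr\eta$ likewise. Then
\[
\nabla(h\ctr\Phi)=(\theta h)\ctr\Phi+h\ctr\eta .
\]
For $j\ge0$, the coefficient of $z^j$ in $f\ctr\Phi$ is the form $w\mapsto L(z^{-j}fw)$. Hence $f\ctr\Phi=P+r$, where $P$ is the polar part and $r$ has order at least $J+1$ at $0$.

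Equip the $\Q(z)$-vector space $\mathcal E=S_{k_1}(z)\oplus S_{k_2}^\vee(z)$, of dimension $R$, with the connection
\[
\widetilde\nabla(h,Q)=(\theta h,\ \nabla Q-h\ctr\eta).
\]
The map $\operatorname{rem}(h,Q)=h\ctr\Phi-Q$ satisfies $\operatorname{rem}\circ\widetilde\nabla=\nabla\circ\operatorname{rem}$. Let $\mathcal E'$ be the span of the vectors $\widetilde\nabla^i(f,P)$ with $i\ge0$. By (a), the space $\mathcal E'$ projects onto the first summand, and it either contains the second summand or meets it trivially.

Assume that it meets the second summand trivially. Then $\mathcal E'$ is the graph of a $\Q(z)$-linear map $\varpi$, and $\Psi(h)=h\ctr\Phi-\varpi(h)$ satisfies $\nabla\Psi(h)=\Psi(\theta h)$. If $\Psi\ne0$, its lowest term $\Psi_mz^m$ satisfies
\[
(m-\sigma)\Psi_m=N^t\Psi_m+\Psi_mN .
\]
This is impossible, because $m\ne\sigma$ and the operator $X\mapsto N^tX+XN$ is nilpotent. So $\Psi=0$. As $S_{k_1}S_{k_2}$ spans $S_k$, the series $\Phi$ is rational. By \eqref{eq:eta} it has no pole in $\C^\times$, so it is a polynomial. This contradicts the hypothesis on $L$.

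Therefore $\mathcal E'=\mathcal E$. The determinant of the vectors $\widetilde\nabla^i(f,P)$ with $0\le i<R$, in the monomial basis and its dual, is then a nonzero Laurent polynomial. Each application of $\widetilde\nabla$ raises the highest exponent of $z$ by at most one, so this determinant has degree at most $R^2$. Up to sign, it is also the determinant of the vectors $(\theta^if,\nabla^ir)$. Their first $R_1$ coordinates have order at least $-p$, and their last $R_2$ coordinates have order at least $J+1$. Hence
\[
R_2(J+1)-R_1p\le R^2 .
\]
Since $R_1\le R_2$, we obtain $J\le p+R^2$.
\end{proof}

\section{Twisted moments as a Hankel form}\label{sec:per}

\subsection{Nondegeneracy}

\begin{proposition}\label{prop:nondeg}
If $n\ge3$, $k\ge3$ and $0\le a<k/2$, then $\ell$ is not degenerate.
\end{proposition}

\begin{proof}
Suppose that $\Phi_\ell$ is a polynomial. We will construct a horizontal section of polynomial growth on a ray, and pair it with a section that decays on that ray.

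\emph{Step 1: a Cauchy transform.} Define the $S_k^\vee$-valued function $F$ by $\langle w,F\rangle=w^{(a)}$. It is horizontal, in the sense that $\theta\langle h,F\rangle=\langle\theta h,F\rangle$ for all $h$. For $0<\arg z<2\pi$, put
\[
\Sigma(z)=\int_0^\infty\frac{x^\sigma F(x)}{x-z}\,\dd x .
\]
Using $z/(x-z)^2=-\partial_x\big(x/(x-z)\big)$ and integrating by parts, we get
\[
\theta\langle w,\Sigma\rangle=\int_0^\infty\frac{x^\sigma\langle(\sigma+N+xE)w,F(x)\rangle}{x-z}\,\dd x
=\langle(\sigma+N+zE)w,\Sigma\rangle+\ell(zEw).
\]
So $\nabla\Sigma=\eta_\ell$. By \eqref{eq:eta}, we have $\Sigma-\Phi_\ell=z^\sigma X$ with $X$ horizontal. The section $X$ has polynomial growth on the ray $\arg z=\pi$. Let $(TX)(z)=X(e^{2\pi\ii}z)$ and $\mu=e^{2\pi\ii\sigma}$. The jump of $\Sigma$ across the positive axis gives
\begin{equation}\label{eq:jump}
X-\mu TX=2\pi\ii F .
\end{equation}

\emph{Step 2: a decaying section.} The solutions of $\theta\xi=0$ of degree one in the $v_i$ are the sections
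\[
\xi=\sum_{i<n}\big((-\theta)^{n-1-i}\psi\big)v_i\qquad\text{with}\quad\theta^n\psi=z\psi .
\]
For such a $\xi$ and any solution $y$ of $\theta^ny=\varepsilon zy$, the function $\xi[y]$ is constant. By \eqref{eq:Km}, the map $\xi\mapsto(m\mapsto\xi[K_m])$ is an isomorphism onto the polynomials of degree less than $n$. The coefficient of $m^{n-1}$ is a fixed nonzero multiple of $\xi[I]$.

Let $\delta\in\{0,1\}$ have the parity of $n$, and put $x_0=-\delta/2$. Let $\xi$ correspond to $\psi(z)=K(e^{-\pi\ii\delta}z)$, and put $p(m)=\xi[K_m]$. If $|2m+\delta|<n$, then by \eqref{eq:decay} the functions $\psi$ and $K_m$ decay exponentially along a common ray, so $p(m)=0$. There are $n-1$ such integers $m$, and they lie symmetrically about $x_0$. Since $p\ne0$, they are all its roots, and $\xi[I]\ne0$.

For odd $n$ put $\nu=0$. For even $n$ choose $\nu\in\{0,1\}$ so that $k-1-a+\nu$ is odd. Let $\xi'$ correspond to the polynomial $(m-x_0)^\nu$. As $\nu<n-1$, we have $\xi'[I]=0$. Put $\Xi=\xi^{k-1}\xi'$.

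On the ray $\arg z=\pi$, up to powers of $|z|$, the section $\xi$ is $O(e^{-n|z|^{1/n}/\sqrt2})$ by \eqref{eq:decay}, because $n\ge3$. Likewise $\xi'$ is $O(e^{n|z|^{1/n}})$ by \eqref{eq:growth}. Since $k\ge3$, the section $\Xi$ decays exponentially. So the constant $\langle\Xi,X\rangle$ is zero.

\emph{Step 3: the pairing does not vanish.} As $T$ is unipotent, $Q(m)=\langle\Xi,T^mX\rangle$ is a polynomial in $m$, and we have just seen that $Q(0)=0$. By \eqref{eq:jump},
\[
Q(m)-\mu Q(m+1)=2\pi\ii\,P(m),
\]
where
\[
P(m)=\langle\Xi,T^mF\rangle=\binom{k-1}a\,\xi[I]^a\,p(m)^{k-1-a}(m-x_0)^\nu .
\]
The function $\omega(x)=e^{\pi\ii(2\sigma-1)x}/\sin\pi x$ satisfies $\omega(x+1)=\mu\omega(x)$ and decays exponentially on vertical lines. Hence
\[
2\pi\ii\int_{\re x=-1/2}P\omega\,\dd x=\int_{\re x=-1/2}Q\omega\,\dd x-\int_{\re x=1/2}Q\omega\,\dd x=-2\ii\,Q(0)=0 .
\]
Since $P(0)=0$, the first contour may be moved to the line $x=x_0+\ii y$. On this line, $p$ is a nonzero constant times $y^{1-\delta}$ times a positive function of $y$. Thus $P\omega$ is a nonzero constant times a positive function times
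\[
\frac1{\cosh\pi y}\quad(n\text{ odd}),\qquad\frac{y^{k-1-a+\nu}}{\sinh\pi y}\quad(n\text{ even}).
\]
In both cases the integral is nonzero, which is a contradiction.
\end{proof}

\subsection{A large subspace on which the form is small}

\begin{proposition}\label{prop:small}
Fix a real number $\gamma\ge k$. Let $J$ be large, and put $G=\gamma J$ and $b=kG/(k-2a)$. There is a subspace $W\subset A_J\otimes\R$ of codimension at most $C(a+1)\,b\log k$ such that
\[
|\ell(fg)|\le e^{-G}\|f\|\,\|g\|\qquad(f\in W,\ g\in B_J\otimes\R).
\]
\end{proposition}

\begin{proof}
Note that $b\ge G\ge kJ$. Put $Z=(b/k)^n$, and write $z=Zx$ and $u=\log x$. Since $b/k\ge J$, we have $j!^n\le Z^j$ for $j\le J$. Assume throughout that $\|f\|,\|g\|\le1$.

By \eqref{eq:growth}, for $i\le a$ we can write
\[
f^{(i)}=x^{-J}\sum_{l\le(n-1)k}\phi_{i,l}(x)\,u^l .
\]
Here the functions $\phi_{i,l}$ are entire, real on the real axis, and linear in $f$. For $|x|\le e$ they are bounded by $J^{O(1)}e^J\exp(ne^{1/n}b)$. Thus, for large $J$,
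\begin{equation}\label{eq:phi}
|\phi_{i,l}(x)|\le e^{C_2b}\qquad(|x|\le e).
\end{equation}
With $C_3=C_2+6$, it follows that
\begin{equation}\label{eq:disc}
|f^{(i)}|\le e^{C_3b}\qquad(\re u\le1,\ |u|\le5k).
\end{equation}
The same expansion and bounds hold for $g^{(i)}$.

The intervals $[1-2^{m+1},1-2^m]$ with $1\le2^m\le k+1$ cover $[-k,0]$. Let $u_m$ be their midpoints. Put $\kappa=\lceil(4C_3+4)b\rceil$ and $\kappa'=2J+1+\lceil\kappa/k\rceil$. We define $W$ by the following real linear conditions, for all $i\le a$:
\begin{enumerate}
\item[(i)] $f^{(i)}$, as a function of $u$, vanishes to order at least $\kappa$ at every $u_m$;
\item[(ii)] every $\phi_{i,l}$ vanishes to order at least $\kappa'$ at $x=0$.
\end{enumerate}
Their number is at most
\[
(a+1)\big((1+\log_2(k+1))\,\kappa+nk\kappa'\big)\le C(a+1)\,b\log k .
\]
Let $f\in W$. By (ii), the function $(fg)^{(a)}$ is bounded near $z=0$, so
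\[
\ell(fg)=Z^\sigma\int_{-\infty}^\infty(fg)^{(a)}e^{\sigma u}\,\dd u .
\]
We split this integral into three parts.

\emph{The range $u\ge0$.} Here $j!^nz^{-j}\le1$ for $j\le J$. By \eqref{eq:growth} and \eqref{eq:decay}, the contribution is at most $J^{O(1)}e^{-n(k-2a)Z^{1/n}}=J^{O(1)}e^{-nG}$.

\emph{The range $-k\le u\le0$.} The disc $|u-u_m|\le2^m$ lies in the region of \eqref{eq:disc}, and the $m$-th interval lies in the concentric disc of half the radius. By (i) and Schwarz's lemma, $|f^{(i)}|\le2^{-\kappa}e^{C_3b}$ on that interval. By \eqref{eq:leibniz}, the contribution is at most $J^{O(1)}2^{-\kappa}e^{2C_3b}\le J^{O(1)}e^{-2b}$.

\emph{The range $u\le-k$.} By (ii), \eqref{eq:phi} and Schwarz's lemma, $|\phi_{i,l}(x)|\le e^{C_2b}x^{\kappa'}$. Since $(\kappa'-2J)u\le u-\kappa$, we obtain
\[
(fg)^{(a)}=O\big(e^{2C_2b-\kappa}\,e^u(1+|u|)^{2nk}\big).
\]
The contribution is again at most $J^{O(1)}e^{-2b}$.

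For large $J$, the three contributions add up to at most $e^{-G}$.
\end{proof}

\section{The $\Q$-dimension of twisted moments}\label{sec:dim}

\subsection{Rank at least three}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $d=\dim_\Q V_{n,k}(a,\sigma)$. By Proposition \ref{prop:nondeg}, we have $d\ge1$. By Lemma \ref{lem:span}, we can write
\[
\ell=\sum_{i=1}^d\vartheta_iL_i ,
\]
where $\vartheta_1,\dots,\vartheta_d$ is a basis of $V_{n,k}(a,\sigma)$ and the $L_i:H_k\to\Q$ are linear. After rescaling the $\vartheta_i$, we may assume that each $L_i$ is integral on the monomials of $S_k$.

For a linear form $L$ on $H_k$, let $\mathbf M(L)$ be the matrix of $\Delta L(fg)$ in the standard bases of $A_J$ and $B_J$. By Proposition \ref{prop:den}, the matrices $\mathbf M(L_i)$ are integral. Moreover, there is a constant $C_4\ge1$ such that, with $H=C_4kJ$ and $J$ large,
\[
\Delta\le e^H,\qquad\|\mathbf M(\ell)\|\le e^H,\qquad\sum_{i=1}^d\|\mathbf M(L_i)\|\le e^H .
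\]
Here $\|\cdot\|$ is the operator norm.

By Dirichlet's theorem, there are integers $t_0,\dots,t_d$ with
\[
1\le t_0\le e^{3dH},\qquad|t_0\vartheta_i-t_i|\le e^{-3H}\quad(1\le i\le d).
\]
Put $L=\sum_{i=1}^dt_iL_i$. Then $\mathbf M(L)$ is an integral matrix, and
\begin{equation}\label{eq:approx}
\|\mathbf M(L)-t_0\mathbf M(\ell)\|\le e^{-2H}.
\end{equation}
As $J\to\infty$, the form $L/t_0$ tends to $\ell$. The degenerate forms constitute a closed set which does not contain $\ell$, by Proposition \ref{prop:nondeg}. So $L$ is not degenerate for large $J$. By Proposition \ref{prop:rank}, the matrix $\mathbf M(L)$ has a nonzero minor of size $m_1=R_1(J-R^2)$. This minor is an integer. Hence the singular values $s_1\ge s_2\ge\cdots$ of $\mathbf M(L)$ satisfy
\begin{equation}\label{eq:prod}
s_1s_2\cdots s_{m_1}\ge1 .
\end{equation}

We now bound the singular values from above. By \eqref{eq:approx}, we have $s_1\le e^{(3d+2)H}$. Apply Proposition \ref{prop:small} with $G=(3d+3)H$, and let $m_2$ be the codimension of $W$. On $W\times(B_J\otimes\R)$, the form $\Delta L(fg)$ has norm at most
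\[
t_0\Delta e^{-G}+e^{-2H}\le2e^{-2H}\le e^{-H}.
\]
By the min-max principle, $s_m\le e^{-H}$ for $m>m_2$. If $m_1>m_2$, then \eqref{eq:prod} gives $(3d+2)m_2\ge m_1-m_2$. So in every case $m_1\le(3d+3)m_2$, and therefore
\[
R_1(J-R^2)\le C\,(3d+3)^2\,(a+1)\,\frac{k^2\log k}{k-2a}\,J .
\]
Divide by $J$ and let $J\to\infty$. Since
\[
R_1=\binom{k_1+n-1}{n-1}\ge\frac{(k/2)^{n-1}}{(n-1)!}
\]
and $3d+3\le6d$, the theorem follows.
\end{proof}

\subsection{Rank two}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Put $k'=\lfloor(k-1)/2\rfloor$ and $V_a=V_{2,k}(a,\frac12)$. We use the quadratic relation
\[
PD^{-1}P_{\mathrm c}=(-1)^k(2\pi\ii)^{k+1}B
\]
of \cite[Proposition 32]{CY}, in which $D$ and $B$ are rational matrices. Let $0\le b\le k'$ and $1\le a\le k'$. Row $b$ of $P$ has entries in $(\pi\ii)^bV_b$, and the column of $P_{\mathrm c}$ indexed by $a$ has entries in $(\pi\ii)^aV_a$ \cite[Propositions 24 and 25]{CY}. The entry $B_{ba}$ is a nonzero rational multiple of the value at $0$ of the Euler polynomial of degree $k-a-b$ \cite[Proposition 18]{CY}. This value is nonzero when $k-a-b$ is odd. In that case, $\pi^{k+1-a-b}$ is a sum of products of an element of $V_a$ and an element of $V_b$.

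The sum $a+b$ takes all values from $1$ to $2k'$, so we obtain $k'$ distinct powers of $\pi$. They are linearly independent over $\Q$. Hence $d=\dim_\Q\sum_aV_a$ satisfies $d(d+1)/2\ge k'$, and so $d(d+1)\ge k-2$. This gives $d\ge\sqrt k-1$ for $k\ge4$. For $k<4$, it suffices that $d\ge1$.
\end{proof}

\end{document}
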